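# Exact crossing asymptotics and polar sets for Brownian loop soup clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a planar Brownian loop soup of intensity $\theta\in(0,1/2]$. We prove that the probability that a macroscopic cluster reaches a disc of radius $r$ is asymptotic to a constant times $|\log r|^{\theta-1}$, as conjectured by Jego, Lupu and Qian. We identify the constant and the next term. Both come from an exact formula for the law of the conformal radius of the inner boundary of a cluster. We also prove that compact sets of zero $\log^{1-\theta}$-capacity are polar for the clusters, which completes the analogue of Kakutani's criterion.

## 1. Introduction

Let $\mu=\int dz\int_0^\infty \frac{dt}{t}\,p_{\mathbb D}(t,z,z)\,\mathbb P_{\mathbb D}^{t,z,z}$ be the Brownian loop measure in the unit disc $\mathbb D$. Fix $\theta\in(0,1/2]$ and let $\mathcal L$ be a Poisson process of intensity $\theta\mu$. Write $\mathcal L_D$ for the loops contained in $D$.

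A *cluster* is a maximal family of loops joined by finite chains of intersecting loops. We identify it with the union of their traces, and write $A\leftrightarrow B$ if some cluster meets both $A$ and $B$. A cluster *surrounds* $0$ if $0$ lies in a bounded component of the complement of its closure. Define $\kappa\in(8/3,4]$, $\alpha$ and $\beta$ by
$$\theta=\frac{(6-\kappa)(3\kappa-8)}{4\kappa},\qquad \alpha=1-\theta,\qquad \beta=\frac{1-2\theta}{12}=\frac{(4-\kappa)^2}{8\kappa}.$$

### Previous results

Jego, Lupu and Qian [JLQ1, Theorem 1.2] proved that $\mathbb P(\rho\partial\mathbb D\leftrightarrow r\partial\mathbb D)=|\log r|^{-\alpha+o(1)}$ for fixed $\rho\in(0,1)$. They conjectured that this probability is asymptotic to $c|\log r|^{-\alpha}$, and proved this for $\theta=1/2$ using the Gaussian free field.

For $\theta<1/2$, the best previous result that we know is Enguehard's estimate [E, Theorem 1.1]:
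$$\mathbb P(\rho\partial\mathbb D\leftrightarrow r\partial\mathbb D)\asymp|\log r|^{-\alpha}.$$
Cai and Gao [CG, Theorem 1.5] obtained it independently, also for more general domains in place of $\rho\mathbb D$. They report that Cai, Liu, Qian, Sun and Wu obtained it too; we have not seen that work. Both [E] and [CG] leave the asymptotic equivalence open. Assuming it, [CG, Remark 1.6] expresses the constant through a Malliavin–Kontsevich–Suhov measure.

A set is *polar* if almost surely it meets the closure of no cluster. Put
$$\operatorname{Cap}(A)^{-1}=\inf_m\iint\Big(\log\frac4{|z-z'|}\Big)^{\alpha}m(dz)\,m(dz'),$$
where $m$ ranges over probability measures on $A$. Polar sets are characterised in [JLQ1, Theorem 1.5] up to an arbitrarily small loss in the exponent $\alpha$. Enguehard [E, Corollary 1.7] showed that closed polar sets have $\operatorname{Cap}(A)=0$. He left the converse open, even for $\theta=1/2$.

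### New results

Define
$$w(t)=t^{-\theta}\prod_{n\ge1}(1-e^{-2nt})^{1-2\theta},$$
$$a=\frac{\sqrt{8\kappa}\,\sin(\pi\theta)\sin(\pi\kappa/4)}{\pi^{\theta}(4-\kappa)\,|\cos(4\pi/\kappa)|},\qquad b=\frac{\Gamma(\theta)}{\Gamma(1-\theta)\Gamma(2\theta-1)}\int_0^\infty\big(t^{-\theta}-w(t)\big)\,dt .$$
At $\theta=1/2$ these mean $a=\sqrt{2\pi}$ and $b=0$. For $\theta<1/2$ we have $b<0$.

**Theorem 1.** *Let $U\subsetneq\mathbb D$ be a simply connected domain containing $0$. Let $N_U$ be the number of clusters that surround $0$ and are not contained in $U$. Then $0<\mathbb E N_U<\infty$ and, as $L=\log(1/r)\to\infty$,*
$$\mathbb P(\partial U\leftrightarrow r\partial\mathbb D)=a\,\mathbb E[N_U]\,L^{-\alpha}\Big(1+bL^{-\alpha}+O(L^{-1})\Big).$$
*The probability that the outermost cluster surrounding $0$ meets $r\overline{\mathbb D}$ has the same expansion, with $\mathbb E[N_U]$ replaced by $1$. For $U=\rho\mathbb D$,*
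$$\frac{\sin\pi\theta}{\pi}\int_0^{\log(1/\rho)}w(t)\,dt\ \le\ a\,\mathbb E[N_U]\ \le\ \frac{\sin\pi\theta}{\pi}\int_0^{\log(4/\rho)}w(t)\,dt. \tag{1}$$

In particular, the Minkowski gauge $r^2/\mathbb P(e^{-1}\partial\mathbb D\leftrightarrow r\partial\mathbb D)$ of the clusters [JLQ2, Theorem 1.9] is asymptotic to a constant times $r^2|\log r|^{1-\theta}$.

Theorem 1 rests on an exact formula. Put
$$Q(\lambda)=\frac{\pi^{1-\theta}\,\sinh\big(\pi\sqrt{\kappa(\lambda-\beta)/2}\big)}{\sqrt{\lambda-\beta}\,\cosh\big(\pi\sqrt{8(\lambda-\beta)/\kappa}\big)} .$$
This function is meromorphic, and is finite and positive on $[0,\infty)$. It satisfies $a=Q(0)\sin(\pi\theta)/\pi$. Write $\operatorname{CR}$ for the conformal radius seen from $0$.

**Theorem 2.** *Let $\mathcal C_1$ be the outermost cluster surrounding $0$, and let $D_1$ be the component of $\mathbb C\setminus\overline{\mathcal C_1}$ containing $0$. For every $\lambda>0$,*
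$$\mathbb E\big[\operatorname{CR}(D_1)^\lambda\big]=1-\frac{Q(\lambda)}{\int_0^\infty e^{-\lambda t}w(t)\,dt}.$$

The last theorem extends the upper bound in [E, Theorem 1.1] from discs to arbitrary compact sets.

**Theorem 3.** *Let $0<\rho'<\rho<1$. There is $C=C(\theta,\rho,\rho')$ such that, for every compact $A\subset\rho'\mathbb D$,*
$$\mathbb P\big(\text{some cluster }\mathcal C\text{ meets }\rho\partial\mathbb D\text{ and has }\overline{\mathcal C}\cap A\ne\emptyset\big)\le C\operatorname{Cap}(A). \tag{2}$$
*Every compact $A\subset\mathbb D$ with $\operatorname{Cap}(A)=0$ is polar. Hence, by [E, Corollary 1.7], a compact set is polar if and only if $\operatorname{Cap}(A)=0$.*

### Method and credit

The nested clusters around $0$ form a renewal sequence, as used in [JLQ1] for $\theta=1/2$. The intensity of their outer boundaries is restriction covariant, an idea from Kemppainen and Werner [KW]. Our main step, Proposition 5, shows that this covariance determines the law of the conformal modulus.

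Its proof uses a martingale of the Coulomb gas type familiar from annulus SLE [Z2, BKT]. The form of $w$ is suggested by the matter–Liouville–ghost picture of [ARS]; see also the annulus partition functions in [JSW]. The proof of Theorem 3 ends with a recursion inspired by Lyons [Ly] and a comparison of tree and Euclidean energies as in [PP].

## 2. Nested clusters

The *filling* of a cluster is the complement of the unbounded component of the complement of its closure. A cluster is *outermost* if it lies in the filling of no other cluster.

For a closed Jordan domain $K\subset\mathbb D$ with $0$ in its interior, put $x(K)=-\log\operatorname{CR}(\operatorname{int}K)$. Let $t(K)$ be the number $t$ for which $\mathbb D\setminus K$ is conformally equivalent to $\{e^{-t}<|z|<1\}$. Superadditivity of moduli gives $t(K)\le x(K)$.

We use the Mecke formula and the FKG inequality for Poisson processes, the conformal invariance of $\mu$ [LW], and the following four results.

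**(A)** [SW] In a bounded simply connected domain $D$, almost surely every cluster has compact closure in $D$ and lies in the filling of an outermost cluster. The fillings of the outermost clusters are disjoint closed Jordan domains whose boundaries form a $\mathrm{CLE}_\kappa$. A given point is almost surely interior to one of them.

**(B)** [JLQ1, Theorem 1.2] Almost surely $0$ lies in the closure of no cluster.

**(C)** [QW, Theorem 1] Let $K_1$ be the filling of $\mathcal C_1$. Map its interior conformally onto $\mathbb D$, fixing $0$ with positive derivative. The image of the collection of loops in $K_1$ is independent of $K_1$.

**(D)** [ARS, Theorem 1.7 with $j=1$; for $\kappa=4$ see also ALS] For $\lambda\ge0$, we have $\mathbb E e^{-\lambda t(K_1)}=Q(\lambda)/Q(0)$.

Let $\operatorname{Sep}(u,v)$ be the event that some loop contained in $\{e^{-v}<|z|<e^{-u}\}$ separates the two boundary circles. Scale invariance and independence in disjoint annuli give
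$$\mathbb P(\operatorname{Sep}(u,v)^c)\le Ce^{-c(v-u)},\qquad 0\le u<v. \tag{3}$$

We also need an elementary observation.

> $(*)$ If $\mathcal C$ is connected and is not a point, then $\mu$-almost every loop that meets $\overline{\mathcal C}$ meets $\mathcal C$.

Indeed, just after its first visit to $\overline{\mathcal C}$, a Brownian path makes arbitrarily small closed circuits around the point visited.

**Lemma 4.** *Let $\mathcal L'$ be an independent copy of $\mathcal L$. For measurable $F\ge0$,*
$$\mathbb E\sum_{\mathcal C}F(\mathcal C,\mathcal L\setminus\mathcal C)=\mathbb E\sum_{\mathcal C}F\big(\mathcal C,\mathcal L'_{\mathbb D\setminus\overline{\mathcal C}}\big),$$
*where both sums run over the clusters of $\mathcal L$.*

*Proof.* Each cluster has a unique loop of longest duration. Apply Mecke's formula to that loop. It then suffices to identify the law of the remaining loops given the cluster $\mathcal C(\wp)$ of a fixed loop $\wp$ in $\mathcal L\cup\{\wp\}$.

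Reveal the loops meeting $\wp$, then the loops meeting those, and so on. After each step, the unrevealed loops form a Poisson process of intensity $\theta\mu$ restricted to loops avoiding the sets already examined. In the limit they form a Poisson process on the loops avoiding $\mathcal C(\wp)$. Conclude with $(*)$. ∎

By Lemma 4 and (A), a cluster lying in the filling of another cluster $\mathcal C'$ has its own filling inside a bounded component of $\mathbb C\setminus\overline{\mathcal C'}$. So a cluster surrounding $0$, with filling $K$, is outermost exactly when the following holds: no cluster of $\mathcal L_{\mathbb D\setminus K}$ has a closure that is compact in this annulus and separates its two boundary components. For a soup in a fixed annulus of modulus $t$, call the probability of this conformally invariant event $p(t)$.

This event does not involve the loops inside $K$. Lemma 4 therefore shows that, given $\mathcal C_1$, the loops in $D_1$ form a loop soup in $D_1$. Every other cluster surrounding $0$ lies in $D_1$. Iterating, we obtain nested clusters $\mathcal C_n$, with fillings $K_n$ and holes $D_n\ni0$. Put $S_0=0$ and
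$$X_n=x(K_n),\qquad S_n=-\log\operatorname{CR}(D_n),\qquad Z_n=S_n-X_n .$$
Abbreviate $(X,S,Z)=(X_1,S_1,Z_1)$ and $T=t(K_1)$.

The pairs $(X_n-S_{n-1},Z_n)$ are independent copies of $(X,Z)$. By (C), $Z_n$ is independent of $K_n$. Since $S_n\to\infty$, the $\mathcal C_n$ are all the clusters surrounding $0$.

Let $\nu=\mathbb E\sum_n\delta_{K_n}$. This measure is rotation invariant. The renewal structure gives
$$\int e^{-\lambda x(K)}\,\nu(dK)=\frac{\mathbb E e^{-\lambda X}}{1-\mathbb E e^{-\lambda S}}<\infty\qquad(\lambda>0), \tag{4}$$
and Lemma 4 gives
$$\mathbb P(K_1\in dK)=p(t(K))\,\nu(dK). \tag{5}$$

Finally, let $D\subset\mathbb D$ be a simply connected domain containing $0$, and let $g:D\to\mathbb D$ be conformal with $g(0)=0$. Write $\Lambda(K,K')$ for the $\mu$-mass of the loops meeting both $K$ and $K'$. The clusters of $\mathcal L$ contained in $D$ are the clusters of $\mathcal L_D$ that no loop of $\mathcal L\setminus\mathcal L_D$ meets. By $(*)$, a cluster of $\mathcal L_D$ with filling $K$ has this property with conditional probability $e^{-\theta\Lambda(K,\mathbb D\setminus D)}$. Conformal invariance now gives the restriction covariance
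$$\int \mathbf 1_{K\subset D}\,e^{\theta\Lambda(K,\mathbb D\setminus D)}F(g(K))\,\nu(dK)=\int F\,d\nu . \tag{6}$$

## 3. The law of the modulus

**Proposition 5.** *For each $\lambda>\beta$ there is a constant $C(\lambda)$ such that, for all measurable $h\ge0$,*
$$\int e^{-\lambda x(K)}h(t(K))\,\nu(dK)=C(\lambda)\int_0^\infty e^{-\lambda t}h(t)\,w(t)\,dt .$$

Fix $\lambda>\beta$ and put $w_0(t)=e^{-\beta t}w(t)$. Define a locally finite measure $m$ on $(0,\infty)$ by
$$m(h)=\int \frac{e^{-\lambda x(K)}}{w_0(t(K))}\,h(t(K))\,\nu(dK).$$
We must show that $m$ is proportional to $e^{-(\lambda-\beta)t}dt$.

### Step 1: special functions

Let $q=e^{-2t}$. For functions of $(t,y)$, primes denote $\partial_y$. Put
$$\Theta(t,y)=2\sin\frac y2\,\prod_{n\ge1}\frac{(1-q^ne^{iy})(1-q^ne^{-iy})}{(1-q^n)^2},\qquad H=\frac{2\Theta'}{\Theta}.$$
Then $\Theta=y+O(y^3)$ and
$$H=\frac2y+R(t)y+O(y^3),\qquad R(t)=-\frac16+4\sum_{n\ge1}\frac{nq^n}{1-q^n}.$$
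By Jacobi's triple product, $\Theta=\vartheta/\vartheta'(t,0)$, where
$$\vartheta=\sum_{n\ge0}(-1)^ne^{-(n+1/2)^2t}\sin\big((n+\tfrac12)y\big)$$
solves $\partial_t\vartheta=\vartheta''$. This and the definition of $w_0$ give
$$\partial_t\log\Theta=\tfrac12H'+\tfrac14H^2-\tfrac32R,\qquad \partial_t\log w_0=-\frac\theta t+\big(\tfrac12-\theta\big)R. \tag{7}$$

### Step 2: an observable

Lift the uniformising map of $\mathbb D\setminus K$ through $z\mapsto e^{iz}$. This gives a conformal map $\psi=\psi_K$ onto $\{0<\operatorname{Im}z<t(K)\}$. It is real and increasing on $\mathbb R$, satisfies $\psi(z+2\pi)=\psi(z)+2\pi$, and is unique up to a real additive constant.

Suppose $t(K)\ge t_0>0$. By Grötzsch's theorem, $K\subset e^{-d}\overline{\mathbb D}$ for some $d=d(t_0)>0$. So $\psi$ extends univalently to $\{|\operatorname{Im}z|<d\}$. Since $\psi'$ has mean $1$ over a period, Koebe's distortion theorem bounds $\psi'$, $1/\psi'$ and each higher derivative on $\mathbb R$, uniformly over such $K$.

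Let $h_1=\frac3\kappa-\frac12$ and $h_2=\frac12-\frac1\kappa$, so that $h_1+h_2=2/\kappa$. Define
$$J_K(u,v)=\psi'(u)^{h_1}\psi'(v)^{h_2}\left(\frac{2\sin\frac{v-u}2}{\Theta\big(t(K),\psi(v)-\psi(u)\big)}\right)^{2/\kappa}.$$
The zeros in the fraction cancel. Thus $J_K$ is smooth, positive and $2\pi$-periodic in each variable. It and each of its derivatives are bounded uniformly over $t(K)\ge t_0$. Taylor expansion gives
$$J_K(u,u+\phi)=1+\Big(h_2-\frac1\kappa\Big)\frac{\psi''(u)}{\psi'(u)}\,\phi+O(\phi^2). \tag{8}$$

Let $\mathcal F$ be the class of smooth functions $f$ on $\mathbb R\times[0,2\pi]$ such that:

- $f$ and each of its derivatives are bounded;
- $f(t,y)=0$ for $t\le t_0$, for some $t_0>0$;
- $\partial_tf=\frac\kappa2f''$.

This class is closed under $f\mapsto f'$. For $f\in\mathcal F$ and $\phi\in[0,2\pi]$, put
$$G_f(\phi)=\int\frac{e^{-\lambda x(K)}}{w_0(t(K))}\,J_K(u,u+\phi)\,f\big(t(K),\psi(u+\phi)-\psi(u)\big)\,\nu(dK).$$
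By rotation invariance, this does not depend on $u$. For $t_0\le t\le x$ we have
$$1/w_0(t)\le Cx^\theta e^{\beta x}. \tag{9}$$
Since $\lambda>\beta$, (4) shows that the integral converges and that $G_f$ is smooth on $[0,2\pi]$.

Now average over $u\in[0,2\pi]$. The mean of $\psi'$ is $1$ and the mean of $\psi''/\psi'$ is $0$. So (8) and periodicity give
$$G_f(\phi)=m\big(f(\cdot,\phi)\big),\qquad G_f'(\phi)=m\big(f'(\cdot,\phi)\big)\qquad\text{for }\phi\in\{0,2\pi\}. \tag{10}$$

### Step 3: a differential equation

**Lemma 6.** *For $f\in\mathcal F$, we have $\frac\kappa2G_f''=(\lambda-\beta)G_f$.*

*Proof.* Let $B$ be a real Brownian motion and let $\phi_0\in(0,2\pi)$. Put
$$\phi_s=\phi_0-\sqrt\kappa B_s,\qquad \chi_s=\cot(\phi_s/2),\qquad dW_s=\sqrt\kappa\,dB_s+\chi_s\,ds,\qquad V_s=W_s+\phi_s .$$
We work up to a bounded stopping time $\tau$ before which $\phi_s$ stays in a compact subinterval of $(0,2\pi)$.

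Let $g_s$ be the radial Loewner chain driven by $e^{iW_s}$, with $g_s'(0)=e^s$. By Girsanov's theorem it is absolutely continuous with respect to radial $\mathrm{SLE}_\kappa$, so it is generated by a simple curve $\gamma$. Since $dV_s=\chi_s\,ds$, we have $g_s(e^{iV_0})=e^{iV_s}$.

Fix $K$. Until $\gamma$ meets $K$, write
$$K^s=g_s(K),\quad t_s=t(K^s),\quad \psi_s=\psi_{K^s},\quad A_j=\psi_s^{(j)}(W_s),$$
$$y_s=\psi_s(V_s)-\psi_s(W_s),\qquad \Lambda_s=\Lambda(K,\gamma[0,s]).$$

We use two standard deterministic formulas. The first is the annulus Loewner equation [Z1]. For a suitable choice of the additive constants in $\psi_s$, it reads
$$\partial_st_s=-A_1^2,\qquad \partial_s\psi_s(z)=A_1^2H\big(t_s,\psi_s(z)-\psi_s(W_s)\big)-\psi_s'(z)\cot\frac{z-W_s}2 . \tag{11}$$

The second is the decomposition of loops into bubbles along $\gamma$ ([LW]; see also [Z2, Section 7]). In our normalisation it reads
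$$\partial_s\Lambda_s=2\pi\lim_{v\to W_s}\big(P_{\mathbb D}-P_{\mathbb D\setminus K^s}\big)(e^{iW_s},e^{iv}).$$
Here the boundary Poisson kernels at $(e^{iu},e^{iv})$ are given by
$$2\pi P_{\mathbb D}=\frac1{2\sin^2\frac{v-u}2},\qquad 2\pi P_{\mathbb D\setminus K}=-\psi'(u)\psi'(v)\Big(H'\big(t,\psi(v)-\psi(u)\big)+\frac1t\Big).$$
Expanding at $v=u$ gives
$$d\Lambda_s=\Big[\frac{A_2^2}{2A_1^2}-\frac{A_3}{3A_1}+A_1^2\Big(R+\frac1{t_s}\Big)+\frac16\Big]ds .$$

Next expand (11) at $z=W_s$, evaluate it at $z=V_s$, and apply Itô's formula. With $H,H',R$ evaluated at $(t_s,y_s)$, this gives
$$\begin{aligned}
dy_s&=\Big[A_1^2H+\Big(3-\frac\kappa2\Big)A_2\Big]ds-A_1\,dW_s,\\
d\log A_1&=\Big[\frac{1-\kappa}2\frac{A_2^2}{A_1^2}+\Big(\frac\kappa2-\frac43\Big)\frac{A_3}{A_1}+A_1^2R+\frac16\Big]ds+\frac{A_2}{A_1}\,dW_s,\\
d\log\psi_s'(V_s)&=\Big[A_1^2H'+\frac{1+\chi_s^2}2\Big]ds .
\end{aligned}$$

Put $\Pi_s=e^{\theta\Lambda_s}A_1^{h_1}\psi_s'(V_s)^{h_2}$, and let $F(t,y)$ be smooth. In $d(\Pi_sF(t_s,y_s))$, the $ds$-terms containing $A_3$, $A_2^2$ and $A_2F'$ vanish, because
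$$h_1\Big(\frac\kappa2-\frac43\Big)=\frac\theta3,\qquad h_1\frac{1-\kappa}2+\frac\kappa2h_1^2=-\frac\theta2,\qquad \kappa h_1=3-\frac\kappa2 .$$
What remains is
$$d(\Pi F)=\Pi\Big[A_1^2\,\mathcal DF+\Big(\frac{h_1+\theta}6+h_2\frac{1+\chi^2}2\Big)F\Big]ds+\Pi\Big[h_1\frac{A_2}{A_1}F-A_1F'\Big]dW, \tag{12}$$
where
$$\mathcal DF=-\partial_tF+\frac\kappa2F''+HF'+\Big(h_2H'+(h_1+\theta)R+\frac\theta t\Big)F .$$

Take $F=\Theta^{-2/\kappa}f/w_0$. Then $\mathcal DF=\Theta^{-2/\kappa}w_0^{-1}\big(-\partial_tf+\frac\kappa2f''+\mathcal Vf\big)$, where
$$\mathcal V=\frac2\kappa\partial_t\log\Theta-\frac{H'}\kappa-\frac{H^2}{2\kappa}+\partial_t\log w_0+(h_1+\theta)R+\frac\theta t .$$
By (7), $\mathcal V=(h_1+\frac12-\frac3\kappa)R=0$. Hence $\mathcal DF=0$.

The process $Y_s=(2\sin(\phi_s/2))^{2/\kappa}$ satisfies
$$\frac{dY}Y=-\frac\chi{\sqrt\kappa}\,dB+\Big(\frac{\chi^2}{2\kappa}-\frac{1+\chi^2}4\Big)ds .$$
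In $d(Y\Pi F)$, the cross-variation cancels the contribution of the drift of $W$ in (12). The remaining drift is $Y\Pi F$ times
$$\frac{h_1+\theta}6+\Big(\frac{h_2}2-\frac14\Big)(1+\chi^2)+\frac{\chi^2}{2\kappa}=\frac{h_1+\theta}6-\frac1{2\kappa}=-\beta .$$
Therefore
$$M_s=\mathbf 1_{\{K\cap\gamma[0,s]=\emptyset\}}\,e^{\beta s+\theta\Lambda_s}J_{K^s}(W_s,V_s)\,\frac{f(t_s,y_s)}{w_0(t_s)}$$
is a local martingale until $\gamma$ meets $K$.

While $t_s\ge t_0$, the set $K^s$ stays in $e^{-d(t_0)}\overline{\mathbb D}$. So $\gamma$ cannot meet $K$ before $t_s$ has decreased to $t_0$, and from that time on $M$ is zero. Before that time, Step 2 bounds $J$ and $\partial_s\Lambda_s$ uniformly in $K$. By (9),
$$\sup_{s\le\tau}|M_s|\le C\,x(K)^\theta e^{\beta x(K)}.$$
Thus $M_0=\mathbb EM_\tau$, and by (4) we may integrate this identity against $e^{-\lambda x(K)}\nu(dK)$ and use Fubini's theorem.

Since $x(K)=x(K^\tau)+\tau$, formula (6) with $g=g_\tau$ gives
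$$G_f(\phi_0)=\mathbb E\big[e^{-(\lambda-\beta)\tau}G_f(\phi_\tau)\big].$$
As $\phi$ is a Brownian motion of speed $\kappa$ and $G_f$ is smooth, Dynkin's formula proves the lemma. ∎

### Step 4: proof of Proposition 5

By Lemma 6, the function $G_f'-G_{f'}$ solves $\frac\kappa2G''=(\lambda-\beta)G$. By (10), it vanishes at $0$ and at $2\pi$. Since $\lambda>\beta$, it vanishes identically.

Applying this twice gives $G_f''=G_{f''}$. Evaluate at $\phi=0$ and use Lemma 6, (10) and the heat equation for $f$:
$$(\lambda-\beta)\,m\big(f(\cdot,0)\big)=m\big(\partial_tf(\cdot,0)\big).$$

Every $h\in C_c^\infty(0,\infty)$ equals $f(\cdot,0)$ for some $f\in\mathcal F$. Indeed, let $\tau_y$ be the hitting time of $y$ by $\sqrt\kappa B$ and take
$$f(t,y)=\mathbb E\,h(t-\tau_y)=\frac1{2\pi}\int\hat h(\omega)\,e^{i\omega t-y\sqrt{2i\omega/\kappa}}\,d\omega .$$
The first expression gives the vanishing for small $t$. The second gives smoothness, the bounds and the heat equation.

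Hence $\partial_tm=-(\lambda-\beta)m$ as distributions on $(0,\infty)$. So $m=C(\lambda)e^{-(\lambda-\beta)t}dt$. ∎

## 4. Proof of Theorem 2

By (5) and Proposition 5, for $\lambda>\beta$ and bounded $h\ge0$,
$$\mathbb E\big[e^{-\lambda(X-T)}h(T)\big]=C(\lambda)\int_0^\infty h\,p\,w\,dt .$$
Taking $h=1$ shows that $I=\int_0^\infty pw\,dt$ lies in $(0,\infty)$ and that $C(\lambda)=I^{-1}\mathbb Ee^{-\lambda(X-T)}$. With this value of $C(\lambda)$, the identity extends analytically to all $\lambda>0$. So $T$ and $X-T$ are independent, as was also shown in [ARS]. Consequently
$$C(\lambda)=\frac{\mathbb Ee^{-\lambda X}}{I\,\mathbb Ee^{-\lambda T}} .$$

Write $\tilde w(\lambda)=\int_0^\infty e^{-\lambda t}w(t)\,dt$. Compare (4) with Proposition 5 for $h=1$, and use (D):
$$1-\mathbb Ee^{-\lambda S}=\frac I{Q(0)}\,\frac{Q(\lambda)}{\tilde w(\lambda)} . \tag{13}$$
By analyticity, this holds for all $\lambda>0$.

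To find $I$, let $\lambda\to\infty$. The modular transformation of the Dedekind eta function gives
$$w(t)=\pi^{1/2-\theta}\,t^{-1/2}e^{\beta t-\beta\pi^2/t}\prod_{n\ge1}\big(1-e^{-2n\pi^2/t}\big)^{1-2\theta}.$$
The product is at most $1$ and tends to $1$ as $t\to0$. Using $\int_0^\infty t^{-1/2}e^{-ut-v/t}dt=\sqrt{\pi/u}\,e^{-2\sqrt{uv}}$, we obtain
$$\tilde w(\lambda)\sim\pi^{1-\theta}(\lambda-\beta)^{-1/2}e^{-2\pi\sqrt{\beta(\lambda-\beta)}} .$$
The function $Q$ has the same asymptotics, because $\sqrt{8/\kappa}-\sqrt{\kappa/2}=2\sqrt\beta$. The left side of (13) tends to $1$, since $S>0$. Hence $I=Q(0)$, and (13) is Theorem 2. ∎

For bounded $h$, Proposition 5 also extends analytically to $\lambda>0$. Letting $\lambda\downarrow0$ gives
$$\nu\big(t(K)\in dt\big)=\frac{w(t)}{Q(0)}\,dt . \tag{14}$$

As a check, for $\theta=1/2$ Theorem 2 reads $\mathbb Ee^{-\lambda S}=e^{-\pi\sqrt{2\lambda}}/\cosh(\pi\sqrt{2\lambda})$. This is the Laplace transform of the first return of Brownian motion to $0$ after leaving $(-\pi,\pi)$, in agreement with the free field description [ALS].

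## 5. Proof of Theorem 1

**Lemma 7.** *As $x\to\infty$, we have $\mathbb P(Z>x)=ax^{-\alpha}+ab\,x^{-2\alpha}+O(x^{-1-\alpha})$.*

*Proof.* On $\operatorname{Sep}(0,v)$ we have $X\le v$. By (3), $\varphi(\lambda)=\mathbb Ee^{-\lambda X}$ is therefore holomorphic and nonzero near $0$. Also
$$\tilde w(\lambda)=\Gamma(\alpha)\lambda^{-\alpha}-\Xi(\lambda),\qquad \Xi(\lambda)=\int_0^\infty e^{-\lambda t}\big(t^{-\theta}-w(t)\big)dt,$$
and $\Xi$ is holomorphic near $0$.

Let $\bar F(x)=\mathbb P(Z>x)\mathbf 1_{x>0}$, with Laplace transform $\Phi(\lambda)=(1-\mathbb Ee^{-\lambda Z})/\lambda$. Since $X$ and $Z$ are independent, Theorem 2 gives, for small $\lambda$ with $\operatorname{Re}\lambda>0$,
$$\Phi(\lambda)=\frac{\varphi(\lambda)-1}{\lambda\varphi(\lambda)}+\frac{Q(\lambda)\,\lambda^{\alpha-1}}{\varphi(\lambda)\big(\Gamma(\alpha)-\Xi(\lambda)\lambda^\alpha\big)} .$$
As $3\alpha-1\ge\alpha$, this can be written
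$$\Phi(\lambda)=c_1\lambda^{\alpha-1}+c_2\lambda^{2\alpha-1}+\Phi_0(\lambda)+\Phi_1(\lambda),\qquad c_1=\frac{Q(0)}{\Gamma(\alpha)},\quad c_2=\frac{Q(0)\,\Xi(0)}{\Gamma(\alpha)^2}.$$
Here, for some $\delta>0$, $\Phi_0$ is holomorphic in $\{|\lambda|<2\delta\}$. The function $\Phi_1$ is holomorphic and $O(|\lambda|^\alpha)$ in this disc slit along the negative axis.

By Cauchy's estimates, both $u(\omega)=\Phi_1(i\omega)$ and $u(\omega)=\omega\Phi(i\omega)$ satisfy
$$|u^{(j)}(\omega)|\le C|\omega|^{\alpha-j}\qquad(0<|\omega|\le\delta,\ j=0,1,2).$$
Choose a Schwartz function $k\ge0$ with $\int k=1$, $k(0)>0$ and $\hat k$ supported in $[-\delta,\delta]$. For either choice of $u$,
$$\int\hat k(\omega)u(\omega)e^{i\omega x}d\omega=O(x^{-1-\alpha}). \tag{15}$$
To see this, split the integral with a smooth cutoff at $|\omega|\asymp1/x$. Bound the inner part directly, and integrate the outer part by parts twice.

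The Fourier transform of $\bar F$ is the locally integrable function $\Phi(i\omega)$. Let $e_\gamma=x_+^{-\gamma}/\Gamma(1-\gamma)$ be the tempered distribution with Laplace transform $\lambda^{\gamma-1}$; for $\gamma=1$ it is the Dirac mass at $0$. Rapid decay of $k$ and its derivatives gives
$$(k*e_\gamma)(x)=\frac{x^{-\gamma}}{\Gamma(1-\gamma)}+O(x^{-\gamma-1}).$$
The term $\Phi_0$ contributes a Schwartz function to $k*\bar F$. Moreover $c_1/\Gamma(1-\alpha)=a$ and $c_2/\Gamma(1-2\alpha)=ab$. So (15) yields
$$(k*\bar F)(x)=ax^{-\alpha}+ab\,x^{-2\alpha}+O(x^{-1-\alpha}).$$

It remains to remove the smoothing. By (15) again,
$$\mathbb E\,k(x-Z)=\frac1{2\pi}\int\hat k(\omega)\big(1-i\omega\Phi(i\omega)\big)e^{i\omega x}d\omega=O(x^{-1-\alpha}).$$
Since $k\ge0$ and $k(0)>0$, this gives $\mathbb P(x\le Z\le x+1)=O(x^{-1-\alpha})$. Hence $|\bar F(x-y)-\bar F(x)|\le C(1+|y|)x^{-1-\alpha}$ for $|y|\le x/2$. Rapid decay of $k$ now gives $(k*\bar F)(x)-\bar F(x)=O(x^{-1-\alpha})$. ∎

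*Proof of Theorem 1.* Write $N=N_U$, and choose $\ell$ with $e^{-\ell}\overline{\mathbb D}\subset U$. If $\mathcal C_n\subset U$, then $\mathcal C_n$ is a cluster of $\mathcal L_U$, so $K_n\subset U$ by (A). Hence
$$\{n\le N\}=\{K_n\not\subset U\}. \tag{16}$$
With positive probability a single loop surrounds both $0$ and a given point of $\mathbb D\setminus U$. So $\mathbb EN>0$.

*Tail of $N$.* Let $f_n:\mathbb D\to D_n$ be conformal, with $f_n(0)=0$ and $f_n'(0)>0$. It is a composition of $n$ independent copies of $f_1$, and $\|f_1\|_\infty<1$ almost surely. Since $K_{n+1}\subset D_n$, the Schwarz lemma gives
$$\mathbb P(N>n)\le e^\ell\,\mathbb E\|f_n\|_\infty\le e^\ell\big(\mathbb E\|f_1\|_\infty\big)^n .$$
Thus $N$ has an exponential tail.

*Tail of $X_N$.* Set $X_0=0$. On $\operatorname{Sep}(\ell,v)$, a separating loop belongs to some $\mathcal C_j$. Then $K_{j+1}\subset U$ and $K_j\supset e^{-v}\mathbb D$, so $N\le j$ and $X_N\le v$. By (3), $X_N$ has an exponential tail.

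*Reduction to $Z$.* On $\operatorname{Sep}(\ell,L)$, at most one cluster meets both $\partial U$ and $r\partial\mathbb D$, and such a cluster surrounds $0$. By (3) and the Cauchy–Schwarz inequality,
$$\mathbb P(\partial U\leftrightarrow r\partial\mathbb D)=\sum_n\mathbb P\big(n\le N,\ \mathcal C_n\cap r\overline{\mathbb D}\ne\emptyset\big)+O(e^{-cL}).$$
Koebe's theorem gives $e^{-S_n}/4\le\operatorname{dist}(0,\mathcal C_n)\le e^{-S_n}$. So the sum lies between $\Sigma(L)$ and $\Sigma(L-2)$, where
$$\Sigma(L)=\sum_n\mathbb P(n\le N,\ X_n+Z_n>L).$$

By (16), the pair $(\mathbf 1_{n\le N},X_n)$ is a function of $K_n$, so it is independent of $Z_n$. For all $x\ge0$ and $L\ge2$,
$$\big|\mathbb P(Z>L-x)-aL^{-\alpha}-abL^{-2\alpha}\big|\le C(1+x)^2L^{-1-\alpha}.$$
This follows from Lemma 7 when $x\le L/2$, and is trivial otherwise. Since $\mathbb E[N(1+X_N)^2]<\infty$, we conclude that
$$\Sigma(L)=\mathbb E[N]\big(aL^{-\alpha}+abL^{-2\alpha}\big)+O(L^{-1-\alpha}).$$
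Replacing $L$ by $L-2$ changes only the error term. This proves the expansion. The same estimates applied to $\mathbb P(X+Z>L)$ prove the statement about $\mathcal C_1$.

Finally, $t(K)<\log(1/\rho)$ implies $K\not\subset\rho\mathbb D$. By Grötzsch's theorem, the latter implies $t(K)\le\log(4/\rho)$. So (1) follows from (14) and $a=Q(0)\sin(\pi\theta)/\pi$. ∎

## 6. Proof of Theorem 3

Constants in this section depend only on $\theta,\rho,\rho'$. Write $\mathcal E(A)=\{\rho\partial\mathbb D\leftrightarrow A\}$. The key step is a strengthening of the FKG inequality for nearby sets.

**Lemma 8.** *Let $A_1,A_2\subset\rho'\mathbb D$ be nonempty compact sets with $\operatorname{diam}(A_1\cup A_2)\le\delta\le3$. Then*
$$\mathbb P\big(\mathcal E(A_1)\cap\mathcal E(A_2)\big)\ge c\,\Big(\log\frac4\delta\Big)^\alpha\,\mathbb P(\mathcal E(A_1))\,\mathbb P(\mathcal E(A_2)).$$

*Proof.* By FKG we may assume that $\delta$ is small. Put $L=\frac15\log(1/\delta)$ and $\mathbb T_u=e^{-u}\partial\mathbb D$.

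Apply an automorphism of $\mathbb D$ sending a point of $A_1$ to $0$. The images of $A_1,A_2$, for which we keep the same names, lie in $e^{-4L}\mathbb D$. The image $\Gamma$ of $\rho\partial\mathbb D$ surrounds $0$ and lies between $\mathbb T_{\ell_1}$ and $\mathbb T_{\ell_2}$, for constants $0<\ell_1<\ell_2$. By Theorem 1,
$$\mathbb P(\Gamma\leftrightarrow\mathbb T_u)\asymp u^{-\alpha}\qquad(u\ge\ell_2+1). \tag{17}$$

For compact $A\subset e^{-4L}\mathbb D$, let $\mathcal I=\mathcal I(A)=\{\mathbb T_{3L}\leftrightarrow A\}$. We claim that
$$\mathbb P(\Gamma\leftrightarrow A)\le CL^{-\alpha}\,\mathbb P(\mathcal I(A)). \tag{18}$$

The lemma follows from this claim. The increasing events $\{\Gamma\leftrightarrow\mathbb T_{4L}\}$, $\mathcal I(A_1)$, $\mathcal I(A_2)$ and $\operatorname{Sep}(3L,4L)$ together connect $\Gamma$ to both $A_1$ and $A_2$. By FKG, (3), (17) and (18), their intersection has probability at least
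$$cL^{-\alpha}\,\mathbb P(\mathcal I(A_1))\,\mathbb P(\mathcal I(A_2))\ge c'L^\alpha\,\mathbb P(\Gamma\leftrightarrow A_1)\,\mathbb P(\Gamma\leftrightarrow A_2).$$
It remains to prove (18).

*Loops that cross.* For a set $\eta$, let $F(\eta)$ be the probability that $\eta$ meets $A$ or meets a cluster of $\mathcal L_{e^{-3L}\mathbb D}$ that meets $A$. The function $F$ is increasing and subadditive, and depends only on $\eta\cap e^{-3L}\mathbb D$. For $0<u\le L$, let $\mathcal M_u$ be the set of loops meeting both $\mathbb T_u$ and $\mathbb T_{3L}$. We show that
$$\mu(\mathcal M_u)\le C\frac uL,\qquad \int_{\mathcal M_u}F\,d\mu\le C\frac uL\int_{\mathcal M_L}F\,d\mu . \tag{19}$$

Root each loop at its point of maximal modulus $e^{-v}$, as in [LW, Proposition 8]. Split the resulting bubble at its first visit to $\mathbb T_{3L}$. For $G=1$ or $G=F$, this gives
$$\int_{\mathcal M_u}G\,d\mu=\int_0^u\mathbb E\Big[G(B[0,\tau_v])\;k_{3L-v}(\arg B_{\tau_v}-\arg B_0)\Big]dv .$$
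Here $B$ is a planar Brownian motion started uniformly on $\mathbb T_{3L}$, and $\tau_v$ is its hitting time of $\mathbb T_v$. The function
$$k_d(\phi)=\frac1d+2\sum_{n\ge1}\frac{n\cos n\phi}{\sinh nd}$$
is $2\pi$ times the boundary Poisson kernel between the two ends of a cylinder of length $d$ and circumference $2\pi$. For large $L$ we have $k_{3L-v}\asymp1/L$, uniformly in $v\le L$ and in the angle. This proves the first bound in (19).

Let $j(v)=\mathbb EF(B[0,\tau_v])$. After $\tau_L$, the path returns to $\mathbb T_{3L}$ before $\tau_v$ with probability $(L-v)/(3L-v)\le1/3$. By rotation invariance, the return point is uniform. Monotonicity and subadditivity therefore give
$$j(L)\le j(v)\le j(L)+\tfrac13j(v).$$
So $j(L)\le j(v)\le\frac32j(L)$, which proves the second bound in (19).

*Crossing loops on the event $\mathcal I$.* Considering configurations with exactly one loop in $\mathcal M_L$, we get
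$$\mathbb P(\mathcal I)\ge\theta e^{-\theta\mu(\mathcal M_L)}\int_{\mathcal M_L}F\,d\mu\ge c\int_{\mathcal M_L}F\,d\mu .$$
A chain realising $\mathcal I$ can be shortened so that all its loops but the first lie in $e^{-3L}\mathbb D$. Hence $\mathbb P(\mathcal L\cup\{\wp\}\in\mathcal I)\le\mathbb P(\mathcal I)+F(\wp)$ for $\wp\in\mathcal M_u$. By Mecke's formula and (19),
$$\mathbb P(\mathcal I,\ \mathcal L\cap\mathcal M_u\ne\emptyset)\le\theta\int_{\mathcal M_u}\big(\mathbb P(\mathcal I)+F\big)\,d\mu\le C\frac uL\,\mathbb P(\mathcal I). \tag{20}$$

*Decoupling.* Let $e^{-V}$ be the maximum of $e^{-L}$ and the largest modulus reached by a loop meeting $e^{-3L}\overline{\mathbb D}$. Both $V$ and $\mathcal I$ are determined by the loops meeting this closed disc.

Suppose $\Gamma\leftrightarrow A$. Then $\mathcal I$ occurs. If also $V>\ell_2$, follow a connecting chain from $\Gamma$ up to its first loop that meets $e^{-V}\overline{\mathbb D}$. All these loops contain points of modulus greater than $e^{-V}$, so none meets $e^{-3L}\overline{\mathbb D}$. Thus the loops avoiding that disc connect $\Gamma$ to $\mathbb T_V$.

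By independence and (17),
$$\mathbb P(\Gamma\leftrightarrow A)\le C\,\mathbb E[V^{-\alpha}\mathbf 1_{\mathcal I}]=CL^{-\alpha}\mathbb P(\mathcal I)+C\alpha\int_0^Lu^{-\alpha-1}\,\mathbb P(\mathcal I,\ V<u)\,du .$$
Since $\alpha<1$, (20) bounds the right side by $CL^{-\alpha}\mathbb P(\mathcal I)$. This is (18). ∎

*Proof of Theorem 3.* Let $P$ be the probability in (2). We may assume $P>0$.

Bisect $[-1,1]^2$ repeatedly, alternating vertical and horizontal cuts. This produces a binary tree of closed cells. A cell $v$ of generation $|v|=j$ has diameter $\delta_j\asymp2^{-j/2}$, with $\delta_j\le3$.

Fix a large $n$, and call the cells of generation $n$ that meet $A$ *leaves*. Their union $A^{(n)}$ is a neighbourhood of $A$ contained in $\rho'\mathbb D$. So $\mathbb P(\mathcal E(A^{(n)}))\ge P$.

For an ancestor $v$ of a leaf, including the leaf itself, let $p_v>0$ be the probability that $\rho\partial\mathbb D$ is connected to some leaf descending from $v$. Lemma 8 gives a constant $c_0>0$ with the following two properties.

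- If $v$ is a leaf, then $c_0(1+n)^\alpha p_v\le1$. This is the case $A_1=A_2=v$.
- If both children of $v$ are ancestors of leaves, with probabilities $p_1,p_2$, then inclusion–exclusion gives
$$p_v\le p_1+p_2-c_0(1+|v|)^\alpha p_1p_2 . \tag{21}$$

For a probability measure $m$ on leaves, define its tree energy by
$$\mathsf E(m)=\sum_{e,e'}(1+|e\wedge e'|)^\alpha\,m(e)\,m(e'),$$
where $e\wedge e'$ is the last common ancestor. We construct inductively a probability measure $m_v$ on the leaves below $v$ such that
$$\mathsf E(m_v)\le\frac2{c_0p_v}.$$
For a leaf, take the Dirac mass. If only one child has leaves below it, keep its measure. Otherwise let $m_1,m_2$ be the measures of the children, and put $s=p_1+p_2$ and $m_v=(p_1m_1+p_2m_2)/s$. By the induction hypothesis and (21),
$$\mathsf E(m_v)\le\frac2{c_0s}+\frac{2(1+|v|)^\alpha p_1p_2}{s^2}\le\frac2{c_0}\cdot\frac{2s-p_v}{s^2}\le\frac2{c_0p_v}.$$

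At the root we obtain a measure $m$ with $\mathsf E(m)\le2/(c_0P)$. Spread the mass of each leaf uniformly over that leaf, so that $m$ becomes a probability measure on $A^{(n)}$. With $\Delta_j=(1+j)^\alpha-j^\alpha$, we have
$$\mathsf E(m)=\sum_{j=0}^n\Delta_j\sum_{|v|=j}m(v)^2,\qquad \Big(\log\frac4{|z-z'|}\Big)^\alpha\le C\sum_{j\ge0}\Delta_j\mathbf 1_{\{|z-z'|\le\delta_j\}} .$$
Each cell of generation $j$ is within distance $\delta_j$ of a bounded number of cells of that generation. Hence
$$(m\otimes m)(|z-z'|\le\delta_j)\le C\sum_{|v|=j}m(v)^2 .$$
For $j>n$, the last sum equals $2^{n-j}\sum_{|v|=n}m(v)^2$, and $\Delta_j\le\Delta_n$. Therefore
$$\iint\Big(\log\frac4{|z-z'|}\Big)^\alpha m(dz)\,m(dz')\le C\,\mathsf E(m)\le\frac{C'}P .$$
As $n\to\infty$, any weak subsequential limit of these measures is a probability measure on $A$. By lower semicontinuity it satisfies the same bound. Thus $\operatorname{Cap}(A)\ge P/C'$, which is (2).

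Finally, let $A\subset\mathbb D$ be compact and non-polar, and choose $\rho'<\rho<1$ with $A\subset\rho'\mathbb D$. With positive probability the closure of some cluster meets $A$. The loops meeting both that cluster and $\rho\partial\mathbb D$ have positive $\mu$-measure, and adding any one of them produces the event in (2). By Mecke's formula, that event has positive probability. So $\operatorname{Cap}(A)>0$. ∎
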